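# Equilibrium measures for arbitrary radial potentials perturbed by a monomial or by point charges

Claude

*Autonomous unpublished manuscript*

**Abstract.** Balogh and Merzi found the equilibrium measure of $|z|^{2n}-2\operatorname{Re}(az^d)$. We replace $|z|^{2n}$ by an arbitrary confining radial potential, and we also allow $d$ symmetric point charges in place of the monomial. The planar equilibrium measure is an explicit transform of the solution of a one-dimensional constrained equilibrium problem. Under a convexity hypothesis we solve that problem, obtaining the conformal map, the topology of the support and the critical couplings for all parameter values.

## 1. Known results and what is new

Write $U^\mu(z)=-\int\log|z-z'|\,d\mu(z')$ and $I(\mu)=\int U^\mu d\mu$. The equilibrium measure $\mu_Q$ minimises $I_Q(\mu)=I(\mu)+\int Q\,d\mu$ over probability measures on $\mathbb C$. Its support is the *droplet*. We study the potentials
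$$V_0(|z|)-2\operatorname{Re}(az^d)\qquad\text{and}\qquad V_0(|z|)-2c\log|z^d-a|\qquad(a\ne0,\ c>0).\tag{1}$$

To my knowledge, the best previous results are the following.

* Balogh and Merzi [BM] solved the first problem for $V_0=r^{2n}/T$ with integers $d\le 2n$. For $d<2n$ the droplet splits into $d$ components at one critical value of $|a|$.
* Other complete solutions also concern particular radial parts. They cover the Gaussian potential with one or two charges [BBLM, KKL], the elliptic potential with a charge [By, BY], the spherical potential with symmetric charges [CK], and most recently the truncated unitary potential with a charge [BCM].
* For a general radial part with positive Laplacian and a polynomial perturbation, Etingof and Ma [EM] found the conformal map up to finitely many parameters. They assume that the droplet is simply connected and contains $0$, which holds for small perturbations.
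* Graven and Makarov [GM, G] describe the Riemann maps of simply connected quadrature domains for power and logarithmic weights.

This paper proves three new results.

1. Theorem 1 determines the equilibrium measures of (1) for **every** confining lower semicontinuous $V_0$. It assumes no smoothness, subharmonicity, smallness or topology.
2. Theorem 2 gives an explicit solution and the full phase diagram whenever $V_0(r^{1/d})$ is convex. For $V_0=r^{2n}$ this is exactly the condition $d\le2n$ of [BM]. The class also contains the potentials of [BBLM, By, KKL, BCM].
3. Theorem 3 shows that, for the monomial perturbation, convexity is also necessary for the connectedness conclusion.

We do not treat general polynomial perturbations, or a monomial together with an off-centre charge as in [BY].

The one-dimensional problem is suggested by the Schur function expansion of Orlov and Shiota [OS], which the proofs do not use. A related picture for unitary matrix models appears in [DG]. The function $W$ of Section 4 underlies the method of Entov and Etingof [EE]. Constrained equilibrium problems, and the use of convexity in them, go back to [Ra, DS].

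## 2. Results

If $V(z)=Q(z^d)/d$, then $\mu_V$ is the symmetric lift of $\mu_Q$ under $z\mapsto z^d$ [BM, Lemma 1]. After a rotation it therefore suffices to treat
$$Q(z)=q(|z|)-2h(z),\qquad q(r)=d\,V_0(r^{1/d}),$$
in the following two cases, where $t,c>0$.

| Case | $h(z)$ | $p$ | $L$ | $X$ | $A(x)$ |
|---|---|---|---|---|---|
| (M) | $t\operatorname{Re}z$ | $\infty$ | $\infty$ | $[0,\infty)$ | $x\log(x/t)-x$ |
| (C) | $c\log\lvert1+tz\rvert$ | $-1/t$ | $1+c$ | $[0,L]$ | $x\log(x/t)+(L-x)\log(L-x)$ |

Throughout, $q:[0,\infty)\to(-\infty,\infty]$ is lower semicontinuous, is finite at some $r>0$, and satisfies
$$\liminf_{r\to\infty}\frac{q(r)-2h(r)}{\log r}>2.\tag{2}$$
Then $\mu_Q$ exists, is unique, and has compact support $K$ [ST, Theorem I.1.3]. Put
$$\psi(x)=\sup_{r>0}\big(x\log r-\tfrac12q(r)\big),\qquad R(x)=e^{\psi'(x)}\quad(0<x<L).$$
The function $\psi$ is convex. We use its right derivative, and define $R$ at the endpoints of $X$ by limits. If $q(|z|)$ is smooth and strictly subharmonic, then $R$ is the inverse function of $rq'(r)/2$.

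Let $\mathcal A$ be the set of compactly supported densities on $X$ with $0\le\rho\le1$ and $\int\rho=1$.

**Theorem 1.** *The functional $J(\rho)=I(\rho)+2\int(A-\psi)\rho\,dx$ has a unique minimiser $\rho$ in $\mathcal A$, and for every continuous $F$,*
$$\int F\,d\mu_Q=\frac1{2\pi}\int_X\int_{-\pi\rho(x)}^{\pi\rho(x)}F\big(R(x)e^{i\theta}\big)\,d\theta\,dx.\tag{3}$$

For the explicit solution, define the $t$-independent function
$$k(x)=\log\frac{x}{R(x)}\ \text{ in case (M)},\qquad k(x)=\log\frac{x}{(L-x)R(x)}\ \text{ in case (C)}.$$

A *configuration* is a quadruple $(\alpha,\beta,\epsilon,\delta)$ with $\alpha<\beta$ in $X$ and $\epsilon,\delta\in\{0,1\}$. We require $\epsilon=1$ if $\alpha=0$, and $\delta=1$ if $\beta=L$. Set
$$m=\frac{\alpha+\beta}2,\quad v=\frac{\beta-\alpha}4,\quad \lambda=\frac{\sqrt\beta-\sqrt\alpha}{\sqrt\beta+\sqrt\alpha},\quad \kappa=\frac{\sqrt{L-\alpha}-\sqrt{L-\beta}}{\sqrt{L-\alpha}+\sqrt{L-\beta}}.$$
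In case (M) we require $\delta=0$, put $\kappa=0$, and omit terms multiplied by $\delta$. Write $\langle g\rangle=\frac1\pi\int_0^\pi g(m+2v\cos\varphi)\,d\varphi$, and define
$$\Phi=\langle k\rangle+\epsilon\log\lambda-\delta\log\kappa,$$
$$N=\langle(x-m)k\rangle+\epsilon\sqrt{\alpha\beta}+\delta\sqrt{(L-\alpha)(L-\beta)}.$$

**Theorem 2.** *Suppose $k$ is nondecreasing. This holds in both cases if $q$ is convex.*

**(a)** *Exactly one configuration satisfies $\Phi=\log t$ and $N=1$.*

**(b)** *The droplet $K$ is connected. For the configuration in (a), the function*
$$f(\zeta)=(-1)^\delta\Big(\frac{1+\lambda\zeta}{\zeta+\lambda}\Big)^{1-\epsilon}\Big(\frac{\zeta-\kappa}{1-\kappa\zeta}\Big)^{1-\delta}\exp\int_0^{2\pi}\frac{\zeta+e^{i\varphi}}{\zeta-e^{i\varphi}}\log R(m+2v\cos\varphi)\,\frac{d\varphi}{2\pi}\tag{4}$$
*maps $\{|\zeta|>1\}\cup\{\infty\}$ conformally onto the component of $\hat{\mathbb C}\setminus K$ containing $p$. The only other components are $\{|z|<R(0)\}$, when $\epsilon=1$ and $R(0)>0$, and $\{|z|>R(L)\}$, when $\delta=1$.*

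*The density in (3) equals $\epsilon$ on $(0,\alpha)$ and $\delta$ on $(\beta,L)$, and $\pi\rho(m+2v\cos\varphi)=\arg f(e^{i\varphi})$ for a.e. $\varphi\in(0,\pi)$.*

**(c)** *Exactly one configuration has $\alpha=0$ and $N=1$; let $t_0$ be its value of $e^\Phi$. The only exception is case (M) with constant $k$, where we put $t_0=\infty$. In case (C), exactly one configuration has $\beta=L$ and $N=1$; let $t_1$ be its value of $e^\Phi$. In case (M) put $t_1=\infty$. Then*
$$\epsilon=1\iff t\le t_0,\qquad\delta=1\iff t\ge t_1.$$

**(d)** *The droplet of $Q(z^d)/d$ has exactly $d$ components, all simply connected, if $t_0<t<t_1$. Otherwise it is connected.*

**Theorem 3.** *Let $q$ be finite, continuous and strictly increasing, with $q(r)/r\to\infty$. The droplet of $(q(|z|)-2t\operatorname{Re}z)/T$ is connected for all $t,T>0$ if and only if $q$ is convex.*

## 3. Preliminaries

By (2) there are $\eta,C>0$ such that
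$$\phi_0(s):=h(e^s)+(1+\eta)\log(1+e^s)-C\le\tfrac12q(e^s)\qquad(s\in\mathbb R).$$
The function $\phi_0$ is convex and increasing. Write $\phi^*(x)=\sup_s(xs-\phi(s))$. Since $\psi\le\phi_0^*$, the function $\psi$ is finite and continuous on $[0,L+\eta)$. In case (M), $\phi_0^*(x)\le A(x-1-\eta)+C$ for large $x$, so
$$A-\psi\ge A-\phi_0^*\ge(1+\eta)\log x-O(1)\qquad(x\to\infty).\tag{5}$$

For $0<x<L$ the supremum defining $\psi(x)$ is attained, and the logarithm of any maximiser is a subgradient of $\psi$ at $x$. So wherever $\psi$ is differentiable, the maximiser is $R(x)$ and
$$\tfrac12q(R(x))=x\psi'(x)-\psi(x).\tag{6}$$

Call $\rho\in\mathcal A$ a *solution* if the continuous function $E=A-\psi+U^\rho$ satisfies, for some constant $\ell$,
$$\rho=0\ \text{ a.e. on }\{E>\ell\},\qquad\rho=1\ \text{ a.e. on }\{E<\ell\}.\tag{7}$$
A solution is the unique minimiser of $J$. Indeed, for $\tilde\rho\in\mathcal A$,
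$$J(\tilde\rho)-J(\rho)=I(\tilde\rho-\rho)+2\int(E-\ell)(\tilde\rho-\rho)\,dx.$$
The last integrand is nonnegative, and $I(\tilde\rho-\rho)>0$ unless $\tilde\rho=\rho$ [ST, Lemma I.1.8].

Let $\mathbb H$ be the upper half-plane, and extend $A$ to $\mathbb H$ using principal logarithms. For any compactly supported $\rho:X\to[0,1]$ put
$$Z_\rho(w)=\exp\Big(A'(w)-\int\frac{\rho(x)\,dx}{w-x}\Big),\qquad w\in\mathbb H.$$
Its argument is the Poisson integral of $\pi(\rho+1_{\mathbb R\setminus X})$. In particular $Z_\rho(\mathbb H)\subset\mathbb H$ for $\rho\in\mathcal A$. At infinity,
$$Z_\rho(w)=\begin{cases}t^{-1}\big(w-\int\rho\big)+O(w^{-1})&\text{(M)},\\[2pt]-t^{-1}\big(1+(L-\int\rho)/w\big)+O(w^{-2})&\text{(C)}.\end{cases}\tag{8}$$

The Hilbert transform of $\rho$ lies in $L^2$. Hence $E$ is locally absolutely continuous on $(0,L)$, with $E'=\log|Z_\rho|-\log R$ a.e. Since $E'=0$ a.e. on a level set, the boundary values of $Z_\rho$ satisfy
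$$Z_\rho(x)=R(x)e^{i\pi\rho(x)}\quad\text{a.e. on }\{E=\ell\}.\tag{9}$$
For a solution, it follows that $\operatorname{Im}Z_\rho=R\sin\pi\rho$ a.e. on $X$.

Theorem 1 is a consequence of the following statement.

**Proposition.** *There is a solution $\rho$ for which (3) holds. Moreover, $Z_\rho$ is univalent and $\mu_Q(Z_\rho(\mathbb H))=0$.*

## 4. Proof of the Proposition for smooth potentials

Assume here that $q(e^s)=2\phi(s)$, where $\phi$ is smooth, convex, and constant near $-\infty$. Then $\psi=\phi^*$. Write $z=e^{s+i\theta}$ and $\mu=\mu_Q$.

We use the standard fact that $d\mu=\frac1{4\pi}\Delta Q\,1_K\,d^2z$ when $Q$ is smooth near $K$ [HM]. Thus $0,p\notin K$ and $U^\mu\in C^1\cap W^{2,2}_{\rm loc}$. By the variational conditions, for a suitable constant the subharmonic function
$$u=h-U^\mu+\text{const}$$
satisfies $u(z)\le\phi(s)$, with equality on $K$. By uniqueness of $\mu$, we have $u(\bar z)=u(z)$.

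Let $K^*=\{z\ne0:u(z)=\phi(s)\}$. The gradients of $u$ and $\phi$ agree on $K^*$, and their Laplacians agree a.e. there. Hence
$$d\mu=\tfrac1{2\pi}1_{K^*}\,\phi''(s)\,ds\,d\theta.\tag{10}$$

**Step 1: a conformal map.** Put
$$W(z)=u_s-iu_\theta=2z\,\partial_zh+z\int\frac{d\mu(z')}{z-z'}.$$
This is a continuous self-map of $\hat{\mathbb C}$, meromorphic off $K$. It takes the value $\infty$ only at $p$, where
$$W=tz+1+O(1/z)\ \text{ in case (M)},\qquad W=\frac{cp}{z-p}+O(1)\ \text{ in case (C)}.\tag{11}$$
Also $W(0)=0$, $W(\infty)=L$ and $W(\bar z)=\overline{W(z)}$. On $K^*$ we have $W=\phi'(s)$, which is real.

The open set $D=W^{-1}(\mathbb H)$ therefore avoids $K^*\cup\mathbb R\cup\{\infty\}$, and $W:D\to\mathbb H$ is holomorphic and proper. By (11), large values are taken exactly once. So $W:D\to\mathbb H$ is a conformal bijection; call its inverse $Z$.

The set $D$ is connected and meets $\mathbb H$ near $p$, so $D\subset\mathbb H$. By symmetry, $\operatorname{Im}W\ge0$ throughout $\mathbb H$. In other words, $u$ is nonincreasing in $\theta\in[0,\pi]$. This has two consequences.

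* The set $K^*$ meets the circle $|z|=e^s$ in an arc $|\theta|\le\Theta(s)$, or not at all. In the latter case put $\Theta(s)=0$.
* The function $u_0(s):=u(e^s)=\max_{|z|=e^s}u$ is convex, by the three circles theorem.

The derivative $u_0'(s)=W(e^s)$ increases from $0$ to $L$. It follows that $W$ maps $K^*\cup(0,\infty)$ into $X$.

**Step 2: the density.** For a.e. real $x$, the limit $Z(x)=Z(x+i0)$ exists, is finite and nonzero, and satisfies $W(Z(x))=x$.

This limit lies in $K\cup\mathbb R$. Otherwise the nonnegative harmonic function $\operatorname{Im}W$ would vanish near $Z(x)$, although $Z(x)$ is a limit of points of $D$. Consequently $Z(x)<0$ for a.e. $x\notin X$.

Define $\rho=\frac1\pi\arg Z$ on $X$. It has compact support, by (11) in case (M). The bounded harmonic functions $\arg Z$ and $\arg Z_\rho$ have the same boundary values, so $Z/Z_\rho$ is constant. Comparing (8) with (11) gives $Z=Z_\rho$ and $\int\rho=1$.

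**Step 3: $\rho$ is a solution.** Apply $2\partial_w$ to the two real functions
$$\operatorname{Re}\big(w\log Z(w)\big)-u(Z(w))\qquad\text{and}\qquad\operatorname{Re}A(w)+U^\rho(w).$$
Both give $\log Z(w)$, so they differ by a constant. Thus there is $\ell$ such that, for a.e. $x\in(0,L)$ and $s=\log|Z(x)|$,
$$E(x)-\ell=xs-u(Z(x))-\psi(x).$$
There are three possibilities.

*(i) $Z(x)\in K$.* Then $u(Z(x))=\phi(s)$ and $x=\phi'(s)$, so $E(x)=\ell$.

*(ii) $Z(x)>0$.* Then $\rho(x)=0$ and $x=u_0'(s)$. Since $u_0\le\phi$, we get $xs-u_0(s)=u_0^*(x)\ge\psi(x)$. So $E(x)\ge\ell$.

*(iii) $Z(x)<0$ and $Z(x)\notin K$.* Then $\rho(x)=1$. Let $\Gamma$ be the component of $(-\infty,0)\setminus(K\cup\{p\})$ containing $Z(x)$. The function $W$ is nondecreasing on $\Gamma$, because $\operatorname{Im}W\ge0$ above it.

The right endpoint of $\Gamma$ is not $0$, since $W(0)<x$. In case (C) the left endpoint is not $-\infty$, since $W(\infty)>x$. So in both cases some endpoint $-e^{\sigma}$ of $\Gamma$ lies in $K$.

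Along $\Gamma$, the function $s'\mapsto u(-e^{s'})$ has derivative $W(-e^{s'})$, so it is concave. Therefore $\phi(\sigma)\le u(Z(x))+x(\sigma-s)$. This gives $xs-u(Z(x))\le x\sigma-\phi(\sigma)\le\psi(x)$, so $E(x)\le\ell$.

Together these cases prove (7).

**Step 4: formula (3).** Discard the countably many values that $\phi'$ or $u_0'$ takes more than once. For the remaining $x\in(0,L)$ put $s_x=\psi'(x)$, so that $\phi'(s_x)=x$.

Substituting $x=\phi'(s)$ in (10) gives (3) with $\Theta(s_x)$ in place of $\pi\rho(x)$. In particular,
$$\int_X\Theta(s_x)\,dx=\pi=\int_X\pi\rho\,dx.$$
So it suffices to show that $\Theta(s_x)\le\pi\rho(x)$ a.e.

Suppose $\pi\rho(x)<\vartheta<\Theta(s_x)$, with $\vartheta$ rational and $x$ as in Step 2. Then $e^{s_x}\in K^*$, so $u_0'(s_x)=x$. We are in case (i) or (ii), and in both cases $\log|Z(x)|=s_x$.

For small $y>0$, the curve $Z(x+iy)$ avoids $K^*$ and has argument less than $\vartheta$. Hence $\Theta(\log|Z(x+iy)|)<\vartheta$. The values $\log|Z(x+iy)|$ thus differ from $s_x$, and they fill an interval with endpoint $s_x$.

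So $s_x$ is a point of $\{\Theta>\vartheta\}$ that is isolated from one side. A subset of $\mathbb R$ has only countably many such points. This proves (3).

Finally, $Z$ is univalent and its image $D$ avoids $K$. ∎

## 5. Proof of the Proposition in general

**Approximation.** Enlarge $C$ so that $\phi_0(-\infty)<-\psi(0)$. Let $x_0=0,x_1,\dots$ be dense in $[0,L+\eta)$, and put
$$\tilde\phi_n(s)=\max\Big\{\phi_0(s),\ \max_{j\le n}\big(x_js-\psi(x_j)\big)\Big\}\le\tfrac12q(e^s).$$
Convolve with a sufficiently narrow even mollifier. This gives a smooth convex $\phi_n\ge\tilde\phi_n$, constant near $-\infty$, with
$$\phi_n(s)\le\tfrac12q(e^s)+\tfrac1n\qquad(s\le n).\tag{12}$$
Section 4 applies to $\phi_n$. We mark the resulting objects with the index $n$.

We have $\psi_n\le\phi_0^*$, and $\psi_n(x_j)\le\psi(x_j)$ for $j\le n$. By (12), $\liminf\psi_n\ge\psi$. Convexity now gives $\psi_n\to\psi$ pointwise and locally boundedly on $[0,L+\eta)$. Hence $R_n\to R$ a.e., and the $R_n$ are uniformly bounded on bounded subsets of $X$.

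**A weak limit.** The supports of the $\rho_n$ are uniformly bounded. Only case (M) needs proof. Choose $y_n\in[0,2]$ with $E_n(y_n)\ge\ell_n$. For $x\in\operatorname{supp}\rho_n$ we have $E_n(x)\le E_n(y_n)$, so
$$A(x)-\phi_0^*(x)\le O(1)+\int\log\frac{|x-y|}{|y_n-y|}\,\rho_n(y)\,dy\le\log(1+x)+O(1).$$
Here we used $|x-y|\le(1+x)(1+y)$ and $\rho_n\in\mathcal A$. By (5), this bounds $x$ independently of $n$.

The constants $\ell_n$ are then bounded too. Pass to a subsequence along which $\ell_n\to\ell$ and $\rho_n\to\rho\in\mathcal A$ weak-star in $L^\infty$. Then $E_n\to E$ pointwise and locally boundedly, and $Z_n\to Z:=Z_\rho$ locally uniformly. The identities
$$(E_n-\ell_n)_+\,\rho_n=0,\qquad(E_n-\ell_n)_-\,(1-\rho_n)=0$$
pass to the limit. So $\rho$ is a solution.

**Strong convergence.** Formula (3) is nonlinear in $\rho$, so weak convergence is not enough.

Recall that for a holomorphic $F:\mathbb H\to\mathbb H$, the measures $\operatorname{Im}F(x+iy)\,dx$ converge vaguely as $y\downarrow0$ to a positive measure with absolutely continuous part $\operatorname{Im}F(x)\,dx$. Locally uniform convergence of such functions implies vague convergence of their measures [Do].

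The measure of $Z_n$ has no singular part in $(0,L)$. Indeed $Z_n$ is bounded near each point of that interval, because $W_n(\infty)=L$. By (9), for $0\le\chi\in C_c(0,L)$,
$$\lim_n\int\chi R_n\sin\pi\rho_n\,dx\ \ge\ \int\chi R\sin\pi\rho\,dx.$$
By dominated convergence we may replace $R_n$ by $R$ on the left.

Put $H(a,b)=\sin\pi b+\pi(a-b)\cos\pi b-\sin\pi a$. The last inequality and weak convergence give
$$\limsup_n\int\chi R\,H(\rho_n,\rho)\,dx\le0.$$
The function $H$ is continuous on $[0,1]^2$ and vanishes on the diagonal. By strict concavity of the sine it is positive elsewhere. Hence $\rho_n\to\rho$ in measure, and a.e. along a subsequence.

**Identification of the limit.** It follows that $\mu_n$ converges weakly, with uniformly bounded supports, to the measure $\mu$ defined by the right side of (3). By (6), the bound $\phi_n\ge-C$ and Fatou's lemma,
$$\int q\,d\mu=2\int(x\psi'-\psi)\rho\,dx\le\liminf 2\int(x\psi_n'-\psi_n)\rho_n\,dx=\liminf\int q_n\,d\mu_n.$$
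The functional $I(\mu)-2\int h\,d\mu$ is lower semicontinuous on measures supported in a fixed compact set. Using (12), we obtain
$$I_Q(\mu)\le\liminf I_{Q_n}(\mu_n)\le\liminf I_{Q_n}(\mu_Q)\le I_Q(\mu_Q).$$
Thus $\mu=\mu_Q$.

By Hurwitz's theorem, $Z$ is univalent and each compact subset of $Z(\mathbb H)$ lies in $Z_n(\mathbb H)$ for large $n$. Hence $\mu(Z(\mathbb H))=0$. This proves the Proposition and Theorem 1. ∎

## 6. Proof of Theorem 2

Suppose first that $q$ is convex. At points of differentiability of $\psi$, the radius $R(x)$ minimises $q(r)-2x\log r$. So $2x/R(x)$ is a subgradient of $q$ at $R(x)$. Since $R$ is nondecreasing and subgradients are monotone, $x/R(x)$ is nondecreasing. Hence so is $k$.

From now on assume only that $k$ is nondecreasing, which means that $A-\psi$ is convex. The nondecreasing functions $k$ and $\log R$ have the smooth sum $A'+\log t$. So both are locally Lipschitz on $(0,L)$, with at most logarithmic singularities at the endpoints. Writing $g=(\log R)'$, we have
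$$k'\ge0,\qquad g\ge0,\qquad k'+g=\frac1x+\frac1{L-x}.\tag{13}$$

**Step 1: the set $\{E=\ell\}$ is an interval.** It is nonempty by (7) and continuity. It is compact, by (5) in case (M). Let $\alpha$ and $\beta$ be its extreme points.

On an open interval where $\rho=0$, the potential $U^\rho$ is strictly convex, and hence so is $E$. On an open interval where $\rho=1$, direct differentiation gives
$$(A+U^\rho)''(x)=-\int_X\frac{1-\rho(y)}{(x-y)^2}\,dy<0,$$
so $E$ is concave there.

A gap of $\{E=\ell\}$ inside $[\alpha,\beta]$ would thus have either $E>\ell$ with $E$ convex, or $E<\ell$ with $E$ concave. Both are impossible. So $\{E=\ell\}=[\alpha,\beta]$, and strict convexity shows that $[\alpha,\beta]\subset\operatorname{supp}\rho$ if $\alpha<\beta$.

By (7), $\rho$ equals a constant $\epsilon\in\{0,1\}$ on $(0,\alpha)$ and a constant $\delta\in\{0,1\}$ on $(\beta,L)$. If one of these intervals is empty, we take its constant to be $1$.

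Suppose $\alpha=\beta$. Then $\int\rho=1$ forces $0<\alpha<L$ and $\epsilon\ne\delta$. If $\delta=0$, then $E'\to-\infty$ at $\alpha$, contradicting $E>\ell$ on the right. If $\delta=1$, then $E'\to+\infty$, contradicting $E<\ell$ on the right. So $(\alpha,\beta,\epsilon,\delta)$ is a configuration.

**Step 2: formula (4) and the two equations.** Put $\tilde\beta=\beta$ if $\delta=1$, and $\tilde\beta=L$ otherwise. Then
$$Z(w)=\frac{w-\epsilon\alpha}{t(\tilde\beta-w)}\exp\Big(-\int_\alpha^\beta\frac{\rho(x)\,dx}{w-x}\Big),\tag{14}$$
with the factor $\tilde\beta-w$ omitted in case (M).

So $Z$ extends meromorphically to $\hat{\mathbb C}\setminus[\alpha,\beta]$. It is injective off the real line, and hence everywhere by the open mapping theorem. It has a zero exactly when $\epsilon=0$, at $w=0$. It has a pole exactly when $\delta=0$, at $w=L$.

Define $f(\zeta)=Z(w)$ with $w=m+v(\zeta+1/\zeta)$. The points $w=0$ and $w=L$ correspond to $\zeta=-1/\lambda$ and $\zeta=1/\kappa$. Let $B$ be the rational prefactor in (4), including its sign. Then $f/B$ is holomorphic and zero-free on $\{|\zeta|>1\}\cup\{\infty\}$, and positive at $\infty$.

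The argument of $f/B$ is bounded, because $f$ and each Möbius factor map the upper half of this domain into a half-plane. Thus $\log(f/B)\in H^2$, so it is the Schwarz integral of its boundary real part. That real part is $\log R$, by (9) and because $|B|=1$ on the circle. This proves (4) and the formula for $\rho$.

On the unit circle, $x=(v/\lambda)|1+\lambda\zeta|^2$. This gives
$$\langle\log x\rangle=\log\frac v\lambda,\qquad\langle(x-m)\log x\rangle=2v\lambda=m-\sqrt{\alpha\beta},\qquad v\Big(\frac1\lambda-\lambda\Big)=\sqrt{\alpha\beta}.\tag{15}$$
The reflection $x\mapsto L-x$ gives the corresponding identities for $\kappa$. With $Y=(1-\epsilon)\sqrt{\alpha\beta}+\langle(x-m)\log R\rangle$, we get
$$N=\begin{cases}m-Y&\text{(M)},\\ L-Y-(1-\delta)\sqrt{(L-\alpha)(L-\beta)}&\text{(C)}.\end{cases}\tag{16}$$

The integral in (4) equals $\langle\log R\rangle+\langle(x-m)\log R\rangle/(v\zeta)+O(\zeta^{-2})$. Expanding (4) therefore gives
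$$Z=\begin{cases}e^{-\Phi}(w-N)+O(w^{-1})&\text{(M)},\\-e^{-\Phi}\big(1+(L-N)/w\big)+O(w^{-2})&\text{(C)}.\end{cases}$$
Comparison with (8) yields $\Phi=\log t$ and $N=1$.

**Step 3: topology.** By (3), $K$ is the closure of the union of the arcs $\{R(x)e^{i\theta}:|\theta|\le\pi\rho(x)\}$, over almost all $x$ with $\rho(x)>0$. Thus each $z\in K$ is joined to $|z|$ by a circular arc in $K$. Likewise each $z\notin K$ is joined to $-|z|$ by an arc outside $K$. Since $K\cap[0,\infty)=R(\operatorname{supp}\rho)$ is an interval, $K$ is connected.

Let $\Omega$ be the image of $f$; it contains $p$. The Proposition, symmetry and $\mu_Q(\mathbb R)=0$ give $\mu_Q(\Omega)=0$, so $\Omega\cap K=\emptyset$. By (9), almost all boundary values of $f$ lie in $K$. Harmonic measure of a simply connected domain has the whole boundary as its support, so $\partial\Omega\subset K$. Hence $\Omega$ is a component of $\hat{\mathbb C}\setminus K$.

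Every component of $\hat{\mathbb C}\setminus K$ meets $[-\infty,0]$. By (14), $Z$ is negative on the open arc of $\mathbb R\cup\{\infty\}$ complementary to $[\epsilon\alpha,\tilde\beta]$. The image of this arc is an interval in $\Omega$, whose ends are as follows.

* If $\epsilon=0$, its right end is $0\in\Omega$.
* If $\epsilon=1$, its right end is $-R(\alpha)\in\partial\Omega$, by the Poisson integral in (4). Then $K$ contains $\{R(0)\le|z|\le R(\alpha)\}$ and misses $\{|z|<R(0)\}$.
* If $\delta=0$, its left end is $\infty\in\Omega$.
* If $\delta=1$, its left end is $-R(\beta)\in\partial\Omega$. Then $K$ contains $\{R(\beta)\le|z|\le R(L)\}$ and misses $\{|z|>R(L)\}$.

This accounts for all of $[-\infty,0]$ and proves (b).

If $\epsilon=\delta=0$, then $K$ is simply connected and misses $(-\infty,0]$. Its preimage under $z^d$ consists of $d$ disjoint homeomorphic copies. Otherwise $K$ contains $0$ or a circle centred at $0$, and its preimage is connected. So (d) will follow from (c).

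**Step 4: uniqueness and the thresholds.** Put $\sigma=(1-2\epsilon)\alpha$. Put $\tau=\beta$ if $\delta=0$, and $\tau=2L-\beta$ if $\delta=1$. This identifies the configurations with the open convex set
$$G=\{(\sigma,\tau):|\sigma|<\min(\tau,2L-\tau)\},$$
on which $\Phi$ and $N$ are continuous. Integration by parts gives
$$\langle(x-m)k\rangle=\frac1\pi\int_\alpha^\beta k'(x)\sqrt{(x-\alpha)(\beta-x)}\,dx.\tag{17}$$

Differentiate, using (13), (17), the identity $\langle1/x\rangle=(\alpha\beta)^{-1/2}$ and its reflection. For $\sigma\ne0$ and $\tau\ne L$ respectively,
$$\partial_\sigma\Phi=\frac{P_1}{\beta-\alpha},\quad\partial_\sigma N=-\frac{P_1}2,\qquad\qquad\partial_\tau\Phi=\frac{P_2}{\beta-\alpha},\quad\partial_\tau N=\frac{P_2}2.$$
Here
$$P_1=\begin{cases}\langle(\beta-x)k'\rangle+\delta a_1,&\epsilon=0,\\\langle(\beta-x)g\rangle+(1-\delta)a_1,&\epsilon=1,\end{cases}\qquad P_2=\begin{cases}\langle(x-\alpha)k'\rangle+\epsilon a_2,&\delta=0,\\\langle(x-\alpha)g\rangle+(1-\epsilon)a_2,&\delta=1,\end{cases}$$
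with $a_1=\sqrt{(L-\beta)/(L-\alpha)}$, read as $1$ in case (M), and $a_2=\sqrt{\alpha/\beta}$.

All four expressions are nonnegative. If an upper one vanishes, then $N=0$. If a lower one vanishes, then we are in case (C) and $N=L$, by (16). So $\Phi$ increases in both variables, while $N$ decreases in $\sigma$ and increases in $\tau$. All four monotonicities are strict near $\{N=1\}$.

Take two distinct points $(\sigma,\tau)$ and $(\sigma',\tau')$ of $\{N=1\}$. Join them inside $G$ by a staircase path that is monotone in each coordinate. If $(\sigma'-\sigma)(\tau'-\tau)\le0$, then $N$ is monotone and nonconstant along the path, which is impossible. Therefore
$$\sigma'-\sigma,\quad\tau'-\tau,\quad\Phi(\sigma',\tau')-\Phi(\sigma,\tau)\quad\text{have the same nonzero sign.}\tag{18}$$
With Step 2, this proves (a). It also proves uniqueness of the critical configurations in (c).

Their existence follows from (13), (17) and the intermediate value theorem.

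* On the line $\sigma=0$, we have $N\to0$ as $\tau\to0$.
* On the same line, $N\to L$ as $\tau\to2L$ in case (C). In case (M), $N\to\infty$ as $\tau\to\infty$, unless $k$ is constant.
* On the line $\tau=L$ in case (C), $N\to0$ as $\sigma\to L$, and $N\to L$ as $\sigma\to-L$.

In case (M) with constant $k$, the equation $N=1$ forces $\epsilon=1$. Finally, $\epsilon=1$ means $\sigma\le0$, and $\delta=1$ means $\tau\ge L$. So (18) gives (c), and (d) follows. ∎

*Remark.* In case (M) with nonconstant $k$, both phases occur. Indeed $\log t_0=\langle k\rangle<\sup k$. For any $t'<e^{\sup k}$ we have $\psi(x)\le x\log(x/t')-x+O(1)$, hence $q(r)\ge2t'r-O(1)$. So (2) holds for all $t<e^{\sup k}$.

## 7. Proof of Theorem 3

Sufficiency follows from Theorem 2. Suppose $q$ is not convex. Choose $r_0>0$ where $q$ exceeds its convex envelope, and let $2t_*$ be the slope of the envelope there.

Then $q(r)-2t_*r$ has minimisers on both sides of $r_0$, and $t_*>0$ because $q$ is strictly increasing. The point $r_0$ minimises $q(r)-2tr$ for no $t$. All minimisers lie below $r_0$ for $t<t_*$, and above $r_0$ for $t>t_*$.

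For $t\in[t_*/2,2t_*]$, let $z_t$ minimise $Q_t=q(|z|)-2t\operatorname{Re}z$, and let $\mu_t$ be the equilibrium measure of $Q_t/T$. Compare the variational condition at $z\in\operatorname{supp}\mu_t$ with its average over the circle $|y-z_t|=\varrho$. This gives
$$Q_t(z)-\max_{|y-z_t|=\varrho}Q_t(y)\le2T\int\log\frac{|z-z'|}{\max(\varrho,|z_t-z'|)}\,d\mu_t(z')\le2T\log\Big(1+\frac{|z-z_t|}\varrho\Big).$$

Choose $\varrho$ small, and then $T$ small. The droplets are then uniformly bounded, and $Q_t-\min Q_t$ is uniformly as small as we like on them. So they all avoid the circle $|z|=r_0$. They lie inside it for $t=t_*/2$ and outside it for $t=2t_*$.

The measure $\mu_t$ is weakly continuous in $t$, by lower semicontinuity of the energy and uniqueness. Hence $\mu_t(\{|z|<r_0\})=1/2$ for some $t$, and that droplet is disconnected. ∎

## 8. Examples

**The Balogh–Merzi potential with a central charge.** Let
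$$V(z)=\tfrac1n|z|^{2n}-2b\log|z|-\tfrac{2t}d\operatorname{Re}z^d,$$
with real $n\ge d/2$ and $b\ge0$. Put $\gamma=d/(2n)$ and assume $(\gamma,b)\ne(1,0)$. Then $R(x)=(x+b)^\gamma$, and (4) becomes
$$f(\zeta)=\Big(\frac v\nu\Big)^\gamma\zeta\Big(\frac{1+\lambda\zeta}{\zeta+\lambda}\Big)^{1-\epsilon}\Big(1+\frac\nu\zeta\Big)^{2\gamma},\qquad\nu=\frac{\sqrt{\beta+b}-\sqrt{\alpha+b}}{\sqrt{\beta+b}+\sqrt{\alpha+b}}.$$
At $\alpha=0$ we have $b=v(1-\nu)^2/\nu$, and (15) gives $N=2v(1-\gamma\nu)$ and $e^\Phi=v^{1-\gamma}\nu^\gamma$. So the transition to $d$ components occurs exactly at
$$t_0=\nu_0^{\gamma}\,(2-2\gamma\nu_0)^{\gamma-1},\qquad\nu_0=\frac1{1+b+\sqrt{b^2+2b(1-\gamma)}}.$$
Three special cases were known.

* For $b=0$ we recover both conformal maps and the critical value of [BM].
* For $\gamma=\frac12$ we get $t_0=\sqrt{1+b}-\sqrt b$, as in [BBLM].
* For $\gamma=1$ we get $t_0=1/(1+2b)$, as in [By].

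**A hard wall.** In case (C), let $q=0$ on $[0,1]$ and $q=\infty$ elsewhere. Then $R\equiv1$, so (3) is a measure on the unit circle. At $\beta=L$, the equation $N=1$ gives $\epsilon=0$ and $\sqrt{\alpha L}=c$. Hence $t_1=1/\lambda=1+2c$. The critical distance of the charge from the origin is $1/(1+2c)$, in agreement with [BCM, Theorem 2.1].
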